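\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\subjclass[2020]{Primary 60B11, 62H05; Secondary 60F17, 62R10}
\keywords{Tukey depth, smoothing, consistency, characterization of distributions, empirical processes}

\begin{document}
\title{Smoothing Tukey Depth for Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tukey depth is almost surely zero in the standard infinite dimensional models, and Kuelbs and Zinn asked whether smoothing can remove this defect. We answer their question. Noise with values in the sample space, a separable Banach space, can make the depth almost surely positive if and only if the data are carried by compact sets whose Kolmogorov widths decay faster than every power. Necessity holds for every affine invariant depth with a minimal continuity property, and no law whatever gives positive depth of this kind to typical paths of Brownian motion or a stable process. White noise, in contrast, always works. With a suitable amplitude it gives every law on a Hilbert space a Tukey depth which is strictly positive, can be estimated at the $\sqrt n$ rate uniformly over the whole space, and determines the law. Unsmoothed Tukey depth lacks the last property even in the plane.
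\end{abstract}

\maketitle

\section{Introduction and Some Notation}\label{intro}

Tukey's half-space depth \cite{tukey} is the standard way of ordering multivariate data from the center outward, but it breaks down when the data are functions. It vanishes at almost every point for infinite dimensional Gaussian laws and for many laws with independent coordinates \cite{dgc,cc,concerns}, and projection depth has the same defect \cite{cc}. Kuelbs and Zinn \cite{kz} met this difficulty for half-region depth and removed it by adding an independent random variable to the process. They proved consistency and $\sqrt n$ asymptotics for the smoothed process over compact classes of functions, and asked whether some kind of smoothing could also rescue Tukey depth and projection depth.

Our answer has three parts. First, section 2 treats noise with values in the same space as the data. Theorem \ref{iff} identifies the data for which such noise can produce almost surely positive depth. They are very special, and the obstruction applies to all affine invariant depths with a mild continuity property. For Brownian motion and the stable processes the failure is total (Corollary \ref{levy}). Second, sections 3 and 4 show that white noise succeeds for every law. The depth becomes positive everywhere, and Theorems \ref{consist} and \ref{clt} give uniform consistency, a sub-Gaussian bound and limit distributions, with no compactness or entropy condition. Third, Theorem \ref{char} shows that the smoothed depth determines the law, and that its values on an arbitrarily small ball suffice. We now fix notation and then compare these results with earlier work.

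Let $B$ be a real separable Banach space. A law is a Borel probability measure. If $X$ has law $P$ on $B$, the Tukey depth and the projection depth \cite{zuo} of $x\in B$ are
\begin{align*}
\HD(x,P)&=\inf_{f\in B^*}\Pr(f(X)\ge f(x)),\\
\PD(x,P)&=\Big(1+\sup_{f\in B^*}\frac{|f(x)-\operatorname{med}f(X)|}{\operatorname{MAD}f(X)}\Big)^{-1}.
\end{align*}
Here med is the midpoint of the interval of medians, MAD is the median absolute deviation from it, and $0/0=0$. More generally, we call a nonnegative function $D(x,P)$ an \emph{affine depth} if
\begin{itemize}
\item[(D1)] $D(Ax,P\circ A^{-1})=D(x,P)$ for all bounded invertible linear $A$ on $B$;
\item[(D2)] $D(x,P_k)\to0$ whenever $x\ne0$ and $P_k\to\delta_0$ weakly.
\end{itemize}
Condition (D1) is part of the first axiom of Zuo and Serfling \cite{zs}. Condition (D2) says that a point is not deep when nearly all the mass sits near some other point. Both $\HD$ and $\PD$ are affine depths. Depths built from moments may violate (D2).

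The Kolmogorov widths of a bounded set $C\subseteq B$ are
\[
d_k(C)=\inf_{\dim F\le k}\ \sup_{x\in C}\operatorname{dist}(x,F),
\]
where $F$ runs over linear subspaces. A compact set $C$ is \emph{rapidly approximable} if $k^md_k(C)\to0$ for every $m$. A random vector $Y$ is rapidly approximable if for each $\epsilon>0$ it lies in such a set with probability at least $1-\epsilon$.

For smoothing by white noise, let $Y$ have law $P$ on a separable Hilbert space $H$, of finite or infinite dimension, with unit sphere $S$. Let $\{Z(u):u\in H\}$ be an independent centered Gaussian process with covariance $\ip{u}{u'}$. Fix $\sigma>0$ and $\kappa\ge0$, and put
\begin{equation}\label{noise}
X(u)=\ip uY+s(Y)Z(u),\qquad s(y)=(\sigma^2+\kappa^2\|y\|^2)^{1/2}.
\end{equation}
If $\kappa=0$ this is ordinary additive noise. If $\kappa>0$ there is also a relative error of size $\kappa$. Both parameters may be arbitrarily small. When $\dim H<\infty$, $X$ is simply the random vector $Y+s(Y)Z$ with $Z$ standard normal. Writing $\Phi$ and $\varphi$ for the standard normal distribution function and density, define for $u\in H$ and $t\in\R$
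\[
f_{u,t}(y)=\Phi\Big(\frac{\ip uy-t}{s(y)}\Big),\qquad \psi_P(u,t)=\int f_{u,t}\,dP .
\]
For $u\in S$ we have $\psi_P(u,t)=\Pr(X(u)\ge t)$, so the Tukey depth of $x\in H$ for the smoothed process is
\begin{equation}\label{SD}
\SD(x,P)=\inf_{u\in S}\psi_P(u,\ip ux).
\end{equation}
Its empirical version is $\SD(x,P_n)$, where $P_n$ is the empirical measure of i.i.d.\ copies $Y_1,\dots,Y_n$ of $Y$. Thus the noise is integrated out, not added to the observations.

The zero depth theorems of \cite{dgc,cc,concerns} concern particular depths and laws with special structure, and so do not cover arbitrary perturbations of the data. The closest relative of Theorem \ref{iff} is in fact not about depth. Kwapie\'n and Smole\'nski \cite{ks} proved that a law gives full mass to its kernel exactly when the dual space, with convergence in probability, is nuclear; see also \cite{tt}. Our proof of necessity is a direct form of that phenomenon, together with the classical relation between nuclearity and widths \cite{pietsch}. The new points are that every affine depth vanishes off the kernel, and that the resulting condition is also sufficient for smoothing. For Gaussian data, Theorem \ref{trace} is related to the question of which processes have their paths in a reproducing kernel Hilbert space \cite{steinwart}.

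Positive and consistent versions of Tukey and projection depth have recently been obtained by restricting the admissible functionals \cite{ydl,bny}. We know of no characterization theorem for them. Kernel depths can be $\sqrt n$-consistent and determine the law \cite{wn}, but their regions need not be convex. Smooth substitutes for the indicator of a half-space have been used in robust estimation \cite{glyz}, and the faster convergence of empirical measures after Gaussian convolution is known from \cite{ggnp}. As for characterization, Nagy \cite{nagy} showed that Tukey depth does not determine a law on $\R^d$, $d\ge2$, while Kong and Zuo \cite{kongzuo} showed that it does when all depth contours are smooth. We use their observation that a smooth boundary point reveals the mass of its tangent half-space. However, we assume nothing about the contours, and the main task in section 5 is to produce enough smooth points.

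\section{Zero Depth and When Noise in the Sample Space Removes It}\label{zero}

In this section $Y$ and $Z$ are independent random vectors in $B$, and $X=Y+Z$. Subsection 2.1 decides when $Z$ can be chosen so that $X$ has positive depth under its own law. Subsection 2.2 shows that for the usual continuous time processes even much weaker goals are out of reach. The later sections do not depend on these proofs.

\subsection{Which Data Can Be Smoothed}

\begin{thm}\label{iff}
For a random vector $Y$ in $B$ the following are equivalent.
\begin{itemize}
\item[(a)] There are an independent $Z$ in $B$ and an affine depth $D$ such that $D(X,\mathcal L(X))>0$ almost surely.
\item[(b)] $Y$ is rapidly approximable.
\item[(c)] For each $\epsilon>0$ there is an independent symmetric $Z$ in $B$ with $\E\|Z\|\le\epsilon$ such that $\HD(X,\mathcal L(X))$ and $\HD(Y,\mathcal L(X))$ are almost surely positive.
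\end{itemize}
\end{thm}

The proof needs three lemmas.

\begin{notat}
For a law $P$ on $B$ and an integer $j\ge1$, let $K_j(P)$ be the set of $x$ with $\|x\|\le j$ and
\[
P\{y:|f(y)|\ge|f(x)|/j\}\ge1/j\quad\text{for all }f\in B^*.
\]
These sets are closed and increase with $j$. Their union $K(P)$ is the \emph{kernel} of $P$. Directly from the definition, if $P(A)\ge1-1/(2j)$, then
\begin{equation}\label{dom}
f(x)^2\le2j^3\int_Af^2\,dP\qquad\text{for all }x\in K_j(P),\ f\in B^*.
\end{equation}
\end{notat}

\begin{lem}\label{kernel}
If $D$ is an affine depth and $D(x,P)>0$, then $x\in K(P)$.
\end{lem}

\begin{proof}
Let $X$ have law $P$, and suppose $x\notin K(P)$. Then $x\ne0$, and for each large $j$ there is $f_j\in B^*$ with $f_j(x)=1$ and $\Pr(|f_j(X)|\ge1/j)<1/j$. Put
\[
A_jy=(1-1/j)f_j(y)x+y/j .
\]
This operator fixes $x$ and is multiplication by $1/j$ on $\ker f_j$, so it is invertible. Also $A_jX\to0$ in probability. By (D1) and (D2), $D(x,P)=D(x,\mathcal L(A_jX))\to0$.
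\end{proof}

\begin{lem}\label{nuclear}
If $P(K(P))=1$, then every $K_j(P)$ is rapidly approximable.
\end{lem}

\begin{proof}
Write $K_j=K_j(P)$. Fix $j_0$, and choose $j_0<j_1<\cdots$ with $P(K_{j_{i+1}})\ge1-1/(2j_i)$. Let $\mu_i$ be the restriction of $P$ to $K_{j_i}$, let $H_i$ be the closure of $B^*$ in $L_2(\mu_i)$, and put $c_i=(2j_i^3)^{1/2}$. By (\ref{dom}),
\begin{equation}\label{chain}
|f(x)|\le c_i\|f\|_{H_{i+1}}\qquad\text{for }x\in K_{j_i},\ f\in B^*.
\end{equation}
Take an orthonormal basis $(f_l)$ of $H_{i+1}$ consisting of elements of $B^*$. Applying (\ref{chain}) to $\sum_{l\le N}f_l(x)f_l$ gives $\sum_lf_l(x)^2\le c_i^2$ on $K_{j_i}$. Integrating against $\mu_i$, we see that the restriction map $T_i:H_{i+1}\to H_i$ has Hilbert--Schmidt norm at most $c_i$. Hence $T_i$ is within $c_ik^{-1/2}$, in operator norm, of an operator of rank at most $k$. Multiplying the $m$ differences shows that $T=T_1\cdots T_m$ is within $c_1\cdots c_mk^{-m/2}$ of an operator of rank at most $mk$.

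Define $J_i:H_i\to B$ by the Bochner integral $J_ih=\int h(y)y\,d\mu_i(y)$. Then $\|J_i\|\le j_i$ and $f(J_ih)=\ip fh_{H_i}$, from which $J_1=J_{m+1}T^*$. By (\ref{chain}) and the Riesz representation theorem, each $x\in K_{j_0}$ equals $J_1h$ for some $h$ with $\|h\|\le c_0$. Therefore
\[
d_{mk}(K_{j_0})\le j_{m+1}c_0c_1\cdots c_m\,k^{-m/2}\qquad\text{for all }k,m\ge1.
\]
The set $K_{j_0}$ is closed and bounded, and its widths tend to zero, so it is also compact.
\end{proof}

\begin{lem}\label{gauss}
If $C$ is rapidly approximable, there is a rapidly approximable centered Gaussian vector $W_C$ in $B$ such that
\begin{equation}\label{WC}
\sup_{x\in C}|f(x)|\le2\,(\E f(W_C)^2)^{1/2}\qquad\text{for all }f\in B^*.
\end{equation}
\end{lem}

\begin{proof}
For $j\ge0$ choose a subspace $F_j$ of dimension at most $2^j$ such that each $x\in C$ is within $d_{2^j}(C)+2^{-j^2}$ of a point $p_j(x)\in F_j$. Put $F_{-1}=\{0\}$ and $p_{-1}=0$. Then $x=\sum_j(p_j(x)-p_{j-1}(x))$. The $j$th term lies in $F_j+F_{j-1}$ and has norm at most $a_j$, where $a_j$ does not depend on $x$ and $2^{jm}a_j\to0$ for every $m$.

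By Auerbach's lemma $F_j+F_{j-1}$ has a basis of unit vectors whose coordinate functionals have norm one. It has at most $2^{j+1}$ elements. Multiply this basis by $a_j$, and list all the resulting vectors, in order of $j$, as $v_1,v_2,\dots$, ending with zeros if the list is finite. Then $k^m\|v_k\|\to0$ for every $m$, and
\[
C\subseteq\Big\{\sum_kb_kv_k:|b_k|\le1\Big\}.
\]
Let $W_C=\sum_kkg_kv_k$ with $g_k$ i.i.d.\ standard normal. The Cauchy--Schwarz inequality gives $\sum|f(v_k)|\le2(\sum k^2f(v_k)^2)^{1/2}$, which proves (\ref{WC}). Almost surely $W_C$ lies in one of the sets $\{\sum b_kv_k:|b_k|\le lk^2\}$, $l\ge1$, and each of these is rapidly approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Clearly (c) implies (a). Assume (a), and let $P=\mathcal L(X)$. By Lemmas \ref{kernel} and \ref{nuclear}, for each $\epsilon>0$ there is a rapidly approximable $C$ with $\Pr(Y+Z\in C)>1-\epsilon$. By Fubini's theorem $\Pr(Y\in C-z)>1-\epsilon$ for some $z$. This proves (b).

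Now assume (b). For each rapidly approximable $C$ choose $\epsilon_C>0$ with $\epsilon_C\E\|W_C\|\le\epsilon$. Sums and differences of rapidly approximable sets are rapidly approximable, since $d_{2k}(C\pm C')\le d_k(C)+d_k(C')$. Start with countably many such sets carrying $Y$, and enlarge the family in countably many stages. We obtain a countable family $\mathcal C$ of rapidly approximable sets, closed under sums and differences, whose union carries $Y$ and every $\epsilon_CW_C$ with $C\in\mathcal C$.

Let $N$ be a random element of $\mathcal C$ taking every value with positive probability. Take $Y$, $N$ and the $W_C$ independent, and put $Z=\epsilon_NW_N$. Then $Z$ is symmetric, $\E\|Z\|\le\epsilon$, and both $X$ and $Y$ lie in $\bigcup\mathcal C$ almost surely. Fix $C_1\in\mathcal C$ with $\Pr(Y\in C_1)>0$. If $x\in C\in\mathcal C$ and $C'=C-C_1$, then by (\ref{WC}), for every $f\in B^*$,
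\[
\Pr(f(Z)\ge f(x-Y))\ge\Pr(Y\in C_1)\Pr(N=C')\,\Phi(-2/\epsilon_{C'}).
\]
The right side is positive and does not depend on $f$, so $\HD(x,\mathcal L(X))>0$.
\end{proof}

For projection depth there is no exceptional class of this kind.

\begin{prop}\label{proj}
Suppose $\Pr(Y\in F)\le1/2$ for every finite dimensional affine subspace $F$. Then for every independent $Z$ in $B$, we have $\PD(X,\mathcal L(X))=0$ on an event of probability at least $1/2$.
\end{prop}

\begin{proof}
Let $P=\mathcal L(X)$ and $\PD(x,P)=\alpha>0$. If $\Pr(|f(X)|\le r)>1/2$, then $|\operatorname{med}f(X)|\le r$ and $\operatorname{MAD}f(X)\le2r$, so $|f(x)|\le2r/\alpha$. Hence $x$ belongs to one of the increasing closed sets
\[
A_j=\{x:\|x\|\le j,\ \Pr(|f(X)|\ge|f(x)|/j)\ge1/2\text{ for all }f\in B^*\}.
\]
Suppose $P(A_j)=1/2+\delta$ for some $j$ and $\delta>0$. Then $f(x)^2\le(j^2/\delta)\int_{A_j}f^2dP$ for $x\in A_j$. If $f_1,\dots,f_N\in B^*$ are orthonormal in $L_2(A_j,P)$, it follows as in Lemma \ref{nuclear} that $\sum f_l(x)^2\le j^2/\delta$ on $A_j$, and integration gives $N\le j^2/\delta$. So the functionals with $\int_{A_j}f^2dP=0$ have finite codimension, and they all vanish on $A_j$. Thus $A_j$ spans a finite dimensional space. By Fubini's theorem some translate of that space contains $Y$ with probability greater than $1/2$, contrary to the hypothesis. Therefore $P(\bigcup A_j)\le1/2$.
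\end{proof}

\subsection{Some Examples}

One might settle for positive depth at the original data $Y$, rather than at $X$. This is a weaker requirement, but it also has a sharp limit.

\begin{thm}\label{trace}
Let $Y=m+\sum_k\sqrt{\lambda_k}\,\xi_ke_k$ be the Karhunen--Lo\`eve expansion of a square integrable random vector in a separable Hilbert space $H$. Thus $(e_k)$ is orthonormal in $H$, and $(\xi_k)$ is centered and orthonormal in $L_2$.
\begin{itemize}
\item[(i)] Let $Q$ be any law on $H$ and $z\in H$. Almost surely on the event $\{\sum\sqrt{\lambda_k}\,\xi_k^2=\infty\}$ we have $Y+z\notin K(Q)$, and so $D(Y+z,Q)=0$ for every affine depth $D$.
\item[(ii)] If $\sum\sqrt{\lambda_k}<\infty$, there is an independent Gaussian $Z$ in $H$, with $\E\|Z\|$ as small as we please, such that $\HD(Y,\mathcal L(Y+Z))>0$ almost surely.
\end{itemize}
\end{thm}

\begin{proof}
Fix $j$, and let $\Omega_j=\{Y+z\in K_j(Q)\}$. Apply (\ref{dom}) with $A$ a large ball. The second moment operator of $Q$ on $A$ is of trace class. So there is a self-adjoint Hilbert--Schmidt operator $T$ with $|\ip fx|\le\|Tf\|$ for all $x\in K_j(Q)$ and $f\in H$. Consequently $Y+z=Th$ on $\Omega_j$, where $h$ is a random vector with $\|h\|\le1$. Put $h=0$ off $\Omega_j$. Bessel's inequality, applied to each coordinate of $h$, gives $\sum_k\|\E\xi_kh\|^2\le1$. Hence
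\[
\sum_k\big|\E[I_{\Omega_j}\xi_k\ip{Y+z}{e_k}]\big|=\sum_k|\ip{\E\xi_kh}{Te_k}|\le\|T\|_{HS}.
\]
The $k$th expectation on the left is $\sqrt{\lambda_k}\,\E[I_{\Omega_j}\xi_k^2]+\ip{m+z}{e_k}\E[I_{\Omega_j}\xi_k]$. The second terms are absolutely summable, being products of two square summable sequences. Thus $\sum\sqrt{\lambda_k}\,\xi_k^2$ is integrable over $\Omega_j$, which proves (i).

For (ii) take $Z=\epsilon\sum\lambda_k^{1/4}g_ke_k$, and let $\|\cdot\|_*$ be its Cameron--Martin norm. Then $\E\|Y-m\|_*^2=\epsilon^{-2}\sum\sqrt{\lambda_k}<\infty$. If $\|x-m\|_*<\infty$, choose $r\ge\|x-m\|_*$ with $\Pr(\|Y-m\|_*\le r)\ge1/2$. Conditioning on $Y$ gives $\HD(x,\mathcal L(Y+Z))\ge\Phi(-2r)/2$.
\end{proof}

\begin{cor}\label{gausscor}
Let $Y$ be Gaussian in $H$, with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Some independent $Z$ in $H$ makes $\HD(Y,\mathcal L(Y+Z))$ almost surely positive if and only if $\sum\sqrt{\lambda_k}<\infty$. Some independent $Z$ in $H$ makes $\HD(Y+Z,\mathcal L(Y+Z))$ almost surely positive if and only if $k^p\lambda_k\to0$ for every $p$.
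\end{cor}

\begin{proof}
The $\xi_k$ are now i.i.d., so $\sum\sqrt{\lambda_k}\,\xi_k^2=\infty$ almost surely when $\sum\sqrt{\lambda_k}=\infty$. The first claim follows from Theorem \ref{trace}. For the second we use Theorem \ref{iff}. If the eigenvalues decay rapidly, the sets $\{m+\sum b_k\sqrt{\lambda_k}e_k:|b_k|\le lk\}$, $l\ge1$, are rapidly approximable and carry $Y$. Conversely, let $\Pr(Y\in C)\ge1/2$ and $\dim F\le k$. There is a unit vector $f\perp F$ such that $\ip fY$ has variance at least $\lambda_{k+1}$, and $|\ip fY|\le\sup_{x\in C}\operatorname{dist}(x,F)$ with probability at least $1/2$. The bound on the normal density then gives $\sqrt{\lambda_{k+1}}\le2d_k(C)$.
\end{proof}

Brownian motion has $\lambda_k$ of order $k^{-2}$, and so just fails the first condition. The next result covers it together with the stable processes considered in \cite{kz}.

\begin{cor}\label{levy}
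Let $Y$ be a L\'evy process on $[0,1]$ with a nonzero Gaussian part or an infinite L\'evy measure. Regard it as a random vector in a separable Banach space $B$ continuously embedded in $L_2[0,1]$. Then for every affine depth $D$, every law $Q$ on $B$, and every independent $Z$ in $B$,
\[
D(Y+Z,Q)=0\quad\text{almost surely.}
\]
\end{cor}

\begin{proof}
The embedding carries $K(Q)$ into the kernel of the image of $Q$. By Lemma \ref{kernel} it is therefore enough to show that $Y+Z\notin K(Q)$ almost surely when $B=L_2[0,1]$. Write $Y=Y'+Y''$ with independent summands. Here $Y'$ is the Gaussian part if that is nonzero, and otherwise the compensated sum of the jumps of size at most one. The covariance of $Y'$ is a positive multiple of $\min(s,t)$. So $e_k(t)=\sqrt2\sin((k-\frac12)\pi t)$, and $\lambda_k$ is of order $k^{-2}$. By Theorem \ref{trace}(i), applied conditionally on $z=Y''+Z$, it suffices to show that $\sum_kk\ip{Y'}{e_k}^2=\infty$ almost surely.

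In the Gaussian case this is the divergence of $\sum g_k^2/k$. In the other case almost every path $y$ has a jump in $(0,1)$. Extend $y$ by its sine series to a function of period $4$. Parseval's identity gives
\[
\int_0^1\frac1{h^2}\int_0^4|y(t+h)-y(t)|^2\,dt\,dh\le c\sum_kk\ip y{e_k}^2 .
\]
Because of the jump, the inner integral is at least a positive multiple of $h$ for small $h$. Hence the left side is infinite.
\end{proof}

\section{Consistency for Tukey Depth Smoothed by White Noise}\label{cons}

By section 2 the noise must in general be rougher than the sample space allows, and we turn to the smoothing (\ref{noise}). Working in a Hilbert space loses no generality, since every separable Banach space embeds continuously in one; for example $C[0,1]\subseteq L_2[0,1]$. The next proposition shows that zero depth has disappeared while the geometry of Tukey depth remains.

\begin{prop}\label{basic}
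For every law $P$ on $H$ and every $x\in H$,
\[
0<\E\,\Phi\big(-\|Y-x\|/s(Y)\big)\le\SD(x,P)\le1/2 .
\]
The function $\SD(\cdot,P)$ is Lipschitz and attains its maximum, and for $\alpha>0$ the regions $\{\SD(\cdot,P)\ge\alpha\}$ are closed, bounded and convex. If $P$ is symmetric, then $\SD(0,P)=1/2$. The depth is invariant under orthogonal maps, and also under translations when $\kappa=0$.
\end{prop}

\begin{proof}
The lower bound is the Cauchy--Schwarz inequality. The upper bound follows from $\psi_P(u,t)+\psi_P(-u,-t)=1$. For $\|u\|\le1$ the function $t\mapsto\psi_P(u,t)$ is decreasing, has Lipschitz constant at most $1/\sigma$, and satisfies
\begin{equation}\label{tails}
\E\,\Phi\Big(\frac{-\|Y\|-t}{s(Y)}\Big)\le\psi_P(u,t)\le\E\,\Phi\Big(\frac{\|Y\|-t}{s(Y)}\Big).
\end{equation}
So the depth is Lipschitz and its regions are intersections of closed half-spaces. Taking $u=x/\|x\|$ in (\ref{tails}) shows that they are bounded. They are then weakly compact, and the maximum is attained. The remaining claims are immediate from (\ref{SD}).
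\end{proof}

\begin{notat}
Put $R(y)=\|y\|/s(y)$ and $v=(\E R(Y)^2)^{1/2}$. If $\kappa>0$, then $v\le1/\kappa$ for every law. If $\kappa=0$, then $v^2=\E\|Y\|^2/\sigma^2$. Let $\mathcal F=\{f_{u,t}:\|u\|\le1,\ t\in\R\}$ and
\[
\Delta_n=\sup_{f\in\mathcal F}|P_nf-Pf| .
\]
By continuity this supremum may be taken over a countable set, so it is measurable.
\end{notat}

\begin{thm}\label{consist}
For every law $P$ on $H$, with probability one
\[
\sup_{x\in H}|\SD(x,P_n)-\SD(x,P)|\le\Delta_n\longrightarrow0 .
\]
If $v<\infty$, then for all $n\ge1$ and $r>0$,
\begin{equation}\label{subg}
\Pr\big(\sqrt n\,\Delta_n\ge11(1+v)+r\big)\le e^{-2r^2}.
\end{equation}
In particular, when $\kappa>0$ the bound holds with $1/\kappa$ in place of $v$, for all laws and in all dimensions.
\end{thm}

The following lemma separates the roles of $u$ and $t$. It is used again in section 4.

\begin{lem}\label{incr}
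Let $a_u(y)=\ip uy/s(y)$ and
\[
\tau_t(y)=\int_{t/s(y)}^\infty\varphi\big((|w|-R(y))_+\big)\,dw .
\]
Then $\tau_t$ is strictly decreasing in $t$, $0\le\tau_t\le1+R$, and for $\|u\|,\|u'\|\le1$,
\begin{equation}\label{lip}
(f_{u,t}-f_{u',t'})^2\le(a_u-a_{u'})^2+2(\tau_t-\tau_{t'})^2 .
\end{equation}
\end{lem}

\begin{proof}
The integral over all of $\R$ is $1+2\varphi(0)R\le1+R$. Since $|a_u|\le R$, we have $\varphi(a_u-w)\le\varphi((|w|-R)_+)$, and hence $|f_{u,t}-f_{u,t'}|\le|\tau_t-\tau_{t'}|$. Also $|f_{u,t'}-f_{u',t'}|\le\varphi(0)|a_u-a_{u'}|$, and $2\varphi(0)^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consist}]
The first inequality is clear from (\ref{SD}). Suppose $v<\infty$. Fix the sample, and let $G_{u,t}=\sum_ig_if_{u,t}(Y_i)$ with $g_i$ i.i.d.\ standard normal. Put $\theta_t=\sum_i\tau_t(Y_i)^2$. Since $\tau_t$ is nonnegative and monotone in $t$, we have $\sum_i(\tau_t-\tau_{t'})^2(Y_i)\le|\theta_t-\theta_{t'}|$. So by (\ref{lip}) the increments of $G$ are dominated in $L_2$ by those of
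\[
\sum_ig_ia_u(Y_i)+\sqrt2\,\beta(\theta_t),
\]
where $\beta$ is an independent Brownian motion. The Sudakov--Fernique inequality gives
\[
\E_g\sup_{u,t}G_{u,t}\le\Big(\sum_iR(Y_i)^2\Big)^{1/2}+\frac2{\sqrt\pi}\Big(\sum_i(1+R(Y_i))^2\Big)^{1/2}.
\]
As $G_{u,t}\to0$ when $t\to\infty$, we have $\E_g\sup|G|\le2\E_g\sup G$. Symmetrization and the comparison of Rademacher with Gaussian averages (see \cite{vw}) now yield
\begin{equation}\label{mean}
\E\Delta_n\le\frac{\sqrt{2\pi}}n\,\E\sup|G|\le2\sqrt{2\pi}\Big(1+\frac2{\sqrt\pi}\Big)\frac{1+v}{\sqrt n}\le\frac{11(1+v)}{\sqrt n}.
\end{equation}
Changing one observation changes $\Delta_n$ by at most $1/n$. By the bounded differences inequality \cite{mcd},
\begin{equation}\label{bd}
\Pr(\Delta_n\ge\E\Delta_n+r/\sqrt n)\le e^{-2r^2},
\end{equation}
and (\ref{subg}) follows.

For a general law, apply the proof of (\ref{mean}) to the functions $f_{u,t}I(R\le M)$. This gives $\E\Delta_n\le11(1+M)/\sqrt n+2P(R>M)$ for every $M$, so $\E\Delta_n\to0$. Inequality (\ref{bd}) needs no moments, and the Borel--Cantelli lemma completes the proof.
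\end{proof}

\begin{rem}
The factor $v$ cannot be removed. Let $P$ be uniform on $\pm e_1,\dots,\pm e_N$, where the $e_k$ are orthonormal, so that $\SD(0,P)=1/2$. If $N$ is large, the sample is orthonormal with high probability. The direction $u=-n^{-1/2}\sum Y_i$ then gives $\SD(0,P_n)\le\Phi(-v/\sqrt n)$.
\end{rem}

\begin{rem}
It is essential to integrate out the noise. If a law gives no mass to finite dimensional affine subspaces, a new observation almost surely lies outside the convex hull of the sample. Its ordinary empirical Tukey depth is then zero, even when Theorem \ref{iff} makes its true depth positive.
\end{rem}

\section{Limit Distributions and the Deepest Point}\label{asym}

We next identify the limit of $\sqrt n(\SD(x,P_n)-\SD(x,P))$. As in Mass\'e's theorem for Tukey depth in $\R^d$ \cite{masse}, it depends on the directions of least mass at $x$. Let $U$ be the weak closure of $S$. This is $S$ if $\dim H<\infty$, and the closed unit ball otherwise. It is compact and metrizable in the weak topology. For any law $P$, dominated convergence shows that $\psi_P(u,\ip ux)$ is continuous on $U\times H$, where $H$ has the norm topology. Hence $\SD(x,P)$ is its minimum over $U$. Let $M(x)\subseteq U$ be the set of minimizers.

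\begin{thm}\label{clt}
Assume $v<\infty$, which is automatic if $\kappa>0$. Then $\mathcal F$ is a $P$-Donsker class. If $G$ is its limiting Gaussian process and
\[
\Gamma_x=\min_{u\in M(x)}G(f_{u,\ip ux}),
\]
then the finite dimensional distributions of $\{\sqrt n(\SD(x,P_n)-\SD(x,P)):x\in H\}$ converge to those of $\Gamma$. If $C\subseteq H$ is compact and $M(x)$ is a single point for every $x\in C$, then the convergence holds in $\ell_\infty(C)$ and the limit is Gaussian.
\end{thm}

\begin{proof}
The class $\{a_u:\|u\|\le1\}$ is Donsker by the central limit theorem for the Hilbert space valued vector $Y/s(Y)$. The class $\{\sqrt2\,\tau_t\}$ is totally ordered, so it is a VC-subgraph class. It is continuous in $t$ and has a square integrable envelope, so it is Donsker too. The value $f_{u,t}(y)$ is a fixed function of $a_u(y)$, $\sqrt2\,\tau_t(y)$ and $R(y)$, because the last two determine $t/s(y)$. By Theorem 2.10.6 of \cite{vw}, a bounded function of finitely many $L_1$-bounded Donsker classes is Donsker provided its squared increments are pointwise at most the sum of their squared increments. This condition is (\ref{lip}), so $\mathcal F$ is Donsker.

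Let $C\subseteq H$ be compact, and put $\nu_n(u,x)=\sqrt n(P_n-P)f_{u,\ip ux}$. The map $(u,x)\mapsto f_{u,\ip ux}$ is continuous into $L_2(P)$. So $\nu_n$ converges in law, in the space of continuous functions on $U\times C$, to $\nu(u,x)=G(f_{u,\ip ux})$. By Skorokhod's representation we may assume that $\nu_n\to\nu$ uniformly, almost surely. Let $x_n\to x$ in $C$, and let $u_n\in U$ minimize $\psi_P(u,\ip u{x_n})+\nu_n(u,x_n)/\sqrt n$. This minimum is $\SD(x_n,P_n)$, and
\[
\nu_n(u_n,x_n)\le\sqrt n\big(\SD(x_n,P_n)-\SD(x_n,P)\big)\le\min_{u\in M(x_n)}\nu_n(u,x_n).
\]
All limit points of $u_n$, and of any sequence chosen from the sets $M(x_n)$, lie in $M(x)$. So the middle term tends to $\Gamma_x$ if $x_n=x$ for all $n$, and also if $M(x)$ is a single point. The first case gives finite dimensional convergence. In the second case $\Gamma$ is continuous on $C$, and convergence along every convergent sequence $x_n$ gives uniform convergence.
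\end{proof}

Lemmas \ref{touch} and \ref{exist} below show that $M(x)$ is a single point for a dense set of $x$. We also record what (\ref{subg}) says about the analogue of Tukey's median.

\begin{cor}\label{median}
Let $\kappa=0$. Let $P$ be symmetric about $m$, with covariance operator $\Sigma$ of finite trace, and take $\sigma^2\ge\|\Sigma\|$. Suppose at most $\epsilon n$ of the observations are replaced by arbitrary points, and let $\tilde P_n$ be the resulting empirical measure. If
\[
\eta=\epsilon+n^{-1/2}\big(11+11\sqrt{\operatorname{tr}\Sigma}/\sigma+r\big)\le1/14,
\]
then with probability at least $1-e^{-2r^2}$ every maximizer $\hat m$ of $\SD(\cdot,\tilde P_n)$ satisfies $\|\hat m-m\|\le14\sigma\eta$.
\end{cor}

\begin{proof}
By translation invariance take $m=0$. With the stated probability $\sup_x|\SD(x,\tilde P_n)-\SD(x,P)|\le\eta$, and hence $\SD(\hat m,P)\ge1/2-2\eta$. For $u\in S$, Jensen's inequality shows that the density of $X(u)$ on $[0,\sigma]$ is at least $\varphi(\sqrt2)/\sigma>1/(7\sigma)$. If $\hat m\ne0$, the choice $u=\hat m/\|\hat m\|$ gives $\min(\|\hat m\|,\sigma)<14\sigma\eta\le\sigma$.
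\end{proof}

For $\sigma^2=\|\Sigma\|$ this is the dimension-free rate obtained for Gaussian data, with a different estimator, by Minasyan and Zhivotovskiy \cite{mz}.

\section{The Smoothed Depth Determines the Law}\label{ident}

A depth records only the least half-space probability at each point, so whole families of directions may leave no trace on it. This is what happens in the example of \cite{nagy}. We show that after smoothing an open set of directions is always visible, and that this is enough.

\begin{thm}\label{char}
Let $P$ and $Q$ be laws on $H$ such that $\SD(\cdot,P)=\SD(\cdot,Q)$ on some nonempty open set $O$. Then $P=Q$ in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa>0$;
\item[(ii)] $\kappa=0$, and for every $u\in H$ the law of $\ip u\cdot$ under $P$ has all moments and is determined by them.
\end{itemize}
\end{thm}

Case (i) makes no assumption on either law. Case (ii) makes none on $Q$, and it includes all Gaussian $P$ and all $P$ with an exponential moment. If the laws live on a Banach space densely embedded in $H$, equality of the depths on that space suffices, by continuity.

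We first prove three lemmas. They use the following slope bound. For every law $P$ and every $M<\infty$ there is $c>0$ such that
\begin{equation}\label{slope}
\psi_P(u,t)-\psi_P(u,t')\ge c(t'-t)\qquad\text{for }u\in S,\ -M\le t\le t'\le M.
\end{equation}
Indeed one can take $c=\E[\varphi((\|Y\|+M)/s(Y))/s(Y)]$.

\begin{notat}
Let $\bar B(x,\rho)$ denote the closed ball with center $x$ and radius $\rho$. For $z\in H$, $u\in S$ and $\rho>0$, we call $\bar B(z-\rho u,\rho)$ an \emph{inner ball for $P$ at $(z,u)$} if $\SD(\cdot,P)\ge\SD(z,P)$ on it. Thus $z$ is on its boundary and $u$ is the outer normal there. This notion depends only on the values of the depth on the ball.
\end{notat}

\begin{lem}\label{touch}
Let $P$ be any law with an inner ball at $(z,u)$. Then every sequence $u_k\in S$ with $\psi_P(u_k,\ip{u_k}z)\to\SD(z,P)$ converges to $u$ in norm. In particular,
\[
\psi_P(u,\ip uz)=\SD(z,P).
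\]
\end{lem}

\begin{proof}
The point $z_k=z-\rho u+\rho u_k$ lies in the ball, so $\psi_P(u_k,\ip{u_k}{z_k})\ge\SD(z,P)$. Since $\ip{u_k}{z_k}=\ip{u_k}z+\rho\|u_k-u\|^2/2$, inequality (\ref{slope}) gives
\[
\psi_P(u_k,\ip{u_k}z)\ge\SD(z,P)+c\rho\|u_k-u\|^2/2 .
\]
Hence $u_k\to u$, and the last claim follows by continuity.
\end{proof}

\begin{lem}\label{exist}
For any law $P$, every nonempty open set contains an inner ball.
\end{lem}

\begin{proof}
Write $\SD=\SD(\cdot,P)$, and let $\bar B(x_0,3\delta)$ lie in the open set. Suppose $\SD\ge\SD(x_0)$ on $\bar B(x_0,\delta)$. Then by (\ref{slope}), for every $u\in S$,
\[
\psi_P(u,\ip u{x_0})\ge\psi_P(u,\ip u{x_0+\delta u})+c\delta\ge\SD(x_0)+c\delta,
\]
which is impossible. So there is $x_1\in\bar B(x_0,\delta)$ with $\alpha=\SD(x_1)<\SD(x_0)$. The closed set $C=\{\SD\le\alpha\}$ contains $x_1$ but not $x_0$.

By a theorem of Edelstein \cite{edel}, the points that have a nearest point in a given nonempty closed subset of a Hilbert space are dense. Choose such a point $x\notin C$ with $\|x-x_0\|<\delta$, and let $z$ be a nearest point of $C$. Then $\rho=\|z-x\|\le2\delta$, and $\SD>\alpha$ in the interior of $\bar B(x,\rho)$. By continuity $\SD\ge\alpha$ on this ball and $\SD(z)=\alpha$. So it is an inner ball, and it lies in $\bar B(x_0,3\delta)$.
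\end{proof}

The next lemma is the main step. It shows that an inner ball, once shrunk, can be rolled in every direction and moved to nearby levels.

\begin{lem}\label{roll}
Suppose $\psi_P$ is twice continuously Fr\'echet differentiable on $H\times\R$, and let $O$ be open and nonempty. Then there is a nonempty open set $V\subseteq S\times\R$ with the following property. For each $(u,t)\in V$ there is $z$ with $\ip uz=t$ such that $O$ contains an inner ball for $P$ at $(z,u)$.
\end{lem}

\begin{proof}
For $0<\alpha<1$ define $q_\alpha(u)$ by $\psi_P(u,q_\alpha(u))=\alpha$. Since $\partial_t\psi_P<0$, the implicit function theorem shows that $q$ is $C^2$ in $(u,\alpha)$. By (\ref{tails}) and (\ref{slope}), $q_\alpha\to q_{\alpha_0}$ uniformly on $S$ as $\alpha\to\alpha_0\in(0,1)$. Moreover, from (\ref{SD}),
\begin{equation}\label{ballin}
\SD(\cdot,P)\ge\alpha\text{ on }\bar B(b,r)\iff\ip wb+r\le q_\alpha(w)\text{ for all }w\in S.
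\end{equation}

Apply Lemma \ref{exist} to a small ball inside $O$. We obtain an inner ball $\bar B(z_0-2\rho u_0,2\rho)$ at positive distance from the complement of $O$. Put $\alpha_0=\SD(z_0,P)$ and $b_0=z_0-\rho u_0$, and for $w\ne0$ define
\[
k_\alpha(w)=\|w\|\big(q_\alpha(w/\|w\|)-\rho\big).
\]
This function is $C^2$ in $(w,\alpha)$ and positively homogeneous of degree one in $w$. Applying (\ref{ballin}) to the inner ball gives
\begin{equation}\label{gap}
k_{\alpha_0}(w)-\ip w{b_0}\ge\rho\big(\|w\|-\ip w{u_0}\big)\qquad\text{for all }w\ne0.
\end{equation}
By Lemma \ref{touch}, $q_{\alpha_0}(u_0)=\ip{u_0}{z_0}$, so both sides of (\ref{gap}) vanish at $w=u_0$. Comparing derivatives there, we find that $\nabla k_{\alpha_0}(u_0)=b_0$ and
\[
D^2k_{\alpha_0}(u_0)[h,h]\ge\rho\|h\|^2\qquad\text{for }h\perp u_0 .
\]
The second derivative is continuous in norm. So there is $\epsilon>0$ such that, for $|\alpha-\alpha_0|<\epsilon$, the function $k_\alpha$ is convex on the disc $\{u_0+h:h\perp u_0,\ \|h\|<\epsilon\}$. By homogeneity it is convex on the open convex cone $\Lambda$ generated by this disc.

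For $u\in S\cap\Lambda$ and $|\alpha-\alpha_0|<\epsilon$, put $b=\nabla k_\alpha(u)$. Euler's identity gives $\ip ub=k_\alpha(u)$, and convexity then gives $k_\alpha(w)\ge\ip wb$ for all $w\in\Lambda$. For $w\in S\setminus\Lambda$ we have $1-\ip w{u_0}\ge\eta$, where $\eta=1-(1+\epsilon^2)^{-1/2}>0$. Hence by (\ref{gap}), for such $w$,
\[
k_\alpha(w)-\ip wb\ge\rho\eta-\sup_S|q_\alpha-q_{\alpha_0}|-\|b-b_0\| .
\]
There is an open neighborhood $V'$ of $(u_0,\alpha_0)$ in $S\times(0,1)$ on which all of the above applies, the right side is positive, and $\bar B(b,\rho)\subseteq O$. For $(u,\alpha)\in V'$ we thus have $k_\alpha(w)\ge\ip wb$ on all of $S$. By (\ref{ballin}), $\SD(\cdot,P)\ge\alpha$ on $\bar B(b,\rho)$.

The point $z=b+\rho u$ satisfies $\ip uz=k_\alpha(u)+\rho=q_\alpha(u)$. So $\SD(z,P)\le\alpha$, and equality must hold. Thus $\bar B(b,\rho)$ is an inner ball at $(z,u)$. The set $V=\{(u,t)\in S\times\R:(u,\psi_P(u,t))\in V'\}$ has the required property.
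\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Define $\pi:H\to H\oplus\R$ by $\pi(y)=(y,-1)/s(y)$, so that $\psi_P(w)=\E\,\Phi(\ip w{\pi(Y)})$ for $w=(u,t)$. We have $\sup_{\|w\|\le1}\E|\ip w{\pi(Y)}|^3<\infty$. In case (i) this holds because $\pi$ is bounded, and in case (ii) it follows from the closed graph theorem. The first three derivatives of $\Phi$ are bounded, so Taylor's formula shows that $\psi_P$ is $C^2$.

Let $V$ be given by Lemma \ref{roll}. The depths agree on $O$, so the inner balls of that lemma are also inner balls for $Q$. Lemma \ref{touch}, applied to both laws, shows that $\psi_P=\psi_Q$ on $V$. For real $a,b$ we have $|\Phi(a+ib)|\le1+|b|e^{b^2/2}$. Since $s\ge\sigma$, the function $t\mapsto\psi(u,t)$ is therefore entire for every law. Hence there is a nonempty open set $S_0\subseteq S$ such that
\begin{equation}\label{cap}
\psi_P(u,t)=\psi_Q(u,t)\qquad\text{for all }u\in S_0,\ t\in\R .
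\end{equation}

\emph{Case} (ii). The rest is the argument of the sharp Cram\'er--Wold theorem \cite{cfr}. The characteristic function of the normal law has no zeros. So (\ref{cap}) shows that $\ip u\cdot$ has the same law under $P$ and $Q$ for all $u$ in the open cone generated by $S_0$. This cone spans $H$, so all marginals of $Q$ have all moments. Along any line in $H$, the difference of the $k$th moments of $\ip u\cdot$ under $P$ and $Q$ is a polynomial. It vanishes identically if the line meets the cone, and every point lies on such a line. Thus all moments of all marginals agree. By hypothesis the marginals agree, and hence $P=Q$.

\emph{Case} (i). Put $\Psi=\psi_P-\psi_Q$. Since $\pi$ is bounded, $\Psi$ is real analytic on every finite dimensional subspace of $H\oplus\R$. If $\dim H\ge2$, each $u\in S$ lies on a great circle that meets $S_0$ in an arc. So (\ref{cap}) gives $\Psi=0$ on $S\times\R$. If $\dim H=1$, the same follows from $\Psi(-u,-t)=-\Psi(u,t)$.

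We claim that $\Psi=0$ on the solid cylinder $\{\|u\|\le1\}\times\R$. If $\dim H=\infty$, every point of the unit ball is a weak limit of a sequence in $S$, and the claim follows by dominated convergence. If $\dim H<\infty$, the identities $\Phi''(a)+a\Phi'(a)=0$ and $\kappa^2\|y\|^2+\sigma^2=s(y)^2$ show that $f_{u,t}(y)$, as a function of $(u,t)$, is annihilated by
\[
\kappa^2\Delta_u+\sigma^2\partial_t^2+\ip u{\nabla_u}+t\,\partial_t .
\]
This elliptic operator does not depend on $y$, so it annihilates $\Psi$. By (\ref{tails}), $\Psi\to0$ as $|t|\to\infty$, uniformly for $\|u\|\le1$. Apply the maximum principle on $\{\|u\|\le1,\ |t|\le M\}$ and let $M\to\infty$. This proves the claim.

In particular $\Psi$ vanishes near the origin of $H\oplus\R$. All odd Taylor coefficients of $\Phi$ at zero are nonzero. So for every $w$, the bounded variable $\ip w\pi$ has the same odd moments under $P$ and $Q$. Hence $\int\sin\ip w\pi\,dP=\int\sin\ip w\pi\,dQ$. By uniqueness of Fourier transforms,
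\[
P\circ\pi^{-1}-P\circ(-\pi)^{-1}=Q\circ\pi^{-1}-Q\circ(-\pi)^{-1}.
\]
The last coordinate of $\pi$ is always negative. Restricting to that half-space gives $P\circ\pi^{-1}=Q\circ\pi^{-1}$. Since $y$ is a continuous function of $\pi(y)$, we conclude that $P=Q$.
\end{proof}

\subsection{Some Remarks on the Moment Condition}

Taking $\kappa>0$ sacrifices translation invariance, so it is natural to ask whether purely additive noise determines all laws. It does not, as the following adaptation of the example in \cite{nagy} shows.

\begin{prop}\label{counter}
If $\kappa=0$, then for every $\sigma>0$ there are distinct laws on $\R^2$ whose smoothed depths agree everywhere.
\end{prop}

\begin{proof}
For $p\in\{1/2,2/3\}$ and $\lambda>0$, let $Y$ have characteristic function $\exp(-\|\lambda\xi\|_p^{1/2})$. For $p=1/2$ its coordinates are independent and stable. For $p=2/3$ it is a scale mixture of vectors with independent $2/3$-stable coordinates. In both cases $\ip uY$ has the law of $\lambda\|u\|_p\sqrt A\,g$. Here $g$ is standard normal, and $A$ is an independent positive $1/4$-stable variable whose law does not depend on $p$. All negative moments of $A$ are finite.

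Normalize directions by $|u_1|+|u_2|=1$, and put $m=|u_1u_2|\le1/4$. Then $\|u\|_2^2=1-2m$ and
\[
\|u\|_p^2\ge(|u_1|^{2/3}+|u_2|^{2/3})^3\ge1-2m+3m^{2/3}\ge1+m .
\]
Let $W_m=\lambda^2(1+m)A+\sigma^2(1-2m)$. For $t\ge0$ it follows that
\[
\Pr(X(u)\ge t)\ge F_t(m):=\E\,\Phi(-t/\sqrt{W_m}),
\]
with equality when $m=0$. Now
\[
F_t'(m)=\frac t2\,\E\big[\varphi(t/\sqrt{W_m})\,(\lambda^2A-2\sigma^2)W_m^{-3/2}\big].
\]
The first factor in the expectation increases with $A$. The remaining factor changes sign once, from negative to positive. So $F_t'(m)\ge0$ provided the remaining factor has nonnegative mean. Since $\lambda^2A\le W_m\le2\lambda^2A+\sigma^2$,
\[
\lambda\,\E\big[(\lambda^2A-2\sigma^2)W_m^{-3/2}\big]\ge\E\frac A{(2A+\sigma^2/\lambda^2)^{3/2}}-\frac{2\sigma^2}{\lambda^2}\,\E A^{-3/2},
\]
which is positive for large $\lambda$. Fix such a $\lambda$. Given $x$, put $t=\|x\|_\infty$. Then $\ip ux\le t$, so $\Pr(X(u)\ge\ip ux)\ge F_t(0)$ for every $u$, with equality for a signed coordinate direction. Hence the smoothed depth of $x$ is $F_t(0)$ for both values of $p$.
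\end{proof}

\end{document}
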